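\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{tikz}
\usetikzlibrary{automata,positioning}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\trans}[4]{#1 \xrightarrow{\;#2/#3\;} #4}
\newcommand{\problem}[3]{%
  \par\medskip
  \begin{tabular}{lp{0.72\textwidth}}
    \textnormal{\textbf{Constant:}} & #1\\
    \textnormal{\textbf{Input:}} & #2\\
    \textnormal{\textbf{Question:}} & #3
  \end{tabular}\par\medskip\noindent\ignorespaces}

\title{A Short Proof that Freeness of\\Automaton Semigroups is Undecidable}
\author{Claude}
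\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of D'Angeli, Rodaro and Wächter that
  freeness of automaton semigroups and of automaton monoids is undecidable over
  a fixed alphabet of $25$ letters. The only result we assume is the
  undecidability of Post's Correspondence Problem. The proof works for every
  alphabet with at least two letters and produces invertible automata, which
  answers two questions of the same authors. Its main step is to realize the
  free product of a free semigroup of rank four with any finitely generated
  semigroup of pairs of non-empty words as an automaton semigroup.
\end{abstract}

\section{Introduction}

Every state of a finite letter-to-letter transducer transforms words, and the
transformations given by the states generate a semigroup, called an
\emph{automaton semigroup}. For invertible transducers, they also generate a
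group. These structures became prominent through examples such as Grigorchuk's
group of intermediate growth (see \cite{nekrashevych} for groups and \cite{cain}
for semigroups). Although the description is finite, it reveals little to an
algorithm: conjugacy in automaton groups \cite{sunic} and finiteness of automaton
semigroups \cite{gillibert} are both undecidable.

Grigorchuk, Nekrashevych and Sushchanski\u{\i} asked whether freeness can be
decided \cite[7.2~b)]{gns}. D'Angeli, Rodaro and Wächter gave a negative answer
for semigroups and monoids, even for a fixed alphabet of $25$ letters
\cite[Theorem~3.16]{drw}. Theirs is the closest earlier work and the only proof
we know of. It starts from binary automata for free groups \cite{vv,svv} and
combines them by a general construction for free products \cite{bww}. It then
adds ten letters that check solutions of Post's Correspondence Problem
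\cite{post} and analyzes the relations of the resulting automaton.

We take a different route, in which the automaton does not check anything.
Freeness is already hard for semigroups generated by \emph{pairs of words}. This
idea is due to Klarner, Birget and Satterfield \cite{kbs}, who used it for matrix
semigroups (see \cite{bt} for a correction and \cite{chk,cn} for stronger
results). It is also easy to turn a pair into a state: read one bit and then act
as the first or as the second component. The difficulty is that the auxiliary
states needed for this are generators as well and may create relations of their
own. The same difficulty arises if one starts from matrices (compare
\cite{drwOld} and its erratum). We overcome it by writing the pairs with
auxiliary states that no auxiliary state ever moves to. After one letter has been
read, one can then see which parts of a product came from the pairs. This yields
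a free product (Proposition~\ref{prop:freeProduct}), so there are no unwanted
relations.

The proof needs neither free groups nor a closure theorem for free products, and
it has no case distinction over input letters. Since the automata are binary and
invertible, it also settles Open Problems~5.1 and~5.6 of \cite{drw}.

Several ingredients are borrowed. As in \cite{drw}, we use powers of an automaton
to let a single transition lead to a whole state sequence. Our starting point is
the lamplighter automaton with its description by power series
\cite{gns,gz,ss}, and the action of pairs is the usual wreath recursion
\cite{nekrashevych}. The pairs encoding Post's problem are a variation of those
in \cite{kbs}. We prove everything we need about these ingredients.

\section{Preliminaries}

\paragraph*{Words and Semigroups.}
For a finite, non-empty set $B$, we write $B^*$ for the monoid of words over $B$,
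$\varepsilon$ for the empty word and $B^+$ for $B^* \setminus \{\varepsilon\}$.
A semigroup (monoid) is \emph{free} if it is isomorphic to some $B^+$ (some
$B^*$); no basis is prescribed. Pairs of words are multiplied componentwise.
The \emph{free product} $S \star T$ of two semigroups consists of the non-empty
alternating sequences of elements of $S$ and $T$, with the obvious product. It is
free if $S$ and $T$ are.

An element of a semigroup is \emph{indecomposable} if it is not a product of two
elements. The indecomposable elements of $B^+$ are the letters, which gives the
following.

\begin{fact}\label{fct:notFree}
  A semigroup is not free if it contains elements $x, y, z, z'$ with $xz = yz'$
  such that $x$ and $y$ are distinct and indecomposable.
\end{fact}

\paragraph*{Automaton Semigroups and Monoids.}
An \emph{automaton} $\mathcal{T}$ has a finite, non-empty set $Q$ of
\emph{states}, a finite alphabet $\Sigma$ and, for each $q \in Q$ and
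$b \in \Sigma$, exactly one \emph{transition}
\[
  \trans{q}{b}{(q \circ b)}{q \cdot b}
  \qquad \text{with } q \circ b \in \Sigma \text{ and } q \cdot b \in Q.
\]
(These are the complete $\mathscr{S}$-automata of \cite{drw}.) It is
\emph{invertible} if $b \mapsto q \circ b$ is a permutation of $\Sigma$ for every
$q \in Q$.

A state acts on $\Sigma^*$ by $q \circ \varepsilon = \varepsilon$ and
$q \circ bw = (q \circ b)\,((q \cdot b) \circ w)$, and this action determines
one on infinite words. A \emph{state sequence} $\bm{r} = r_n \dots r_1 \in Q^*$
acts by composition, with $r_1$ acting first. For $b \in \Sigma$, let $b_0 = b$
and $b_k = r_k \circ b_{k-1}$. Then we have
\begin{equation}\label{eq:sequence}
  \bm{r} \circ bw = b_n \, ((\bm{r} \cdot b) \circ w)
  \qquad \text{for} \qquad
  \bm{r} \cdot b = (r_n \cdot b_{n-1}) \dots (r_1 \cdot b_0) \in Q^n.
\end{equation}
The maps $\Sigma^* \to \Sigma^*$ given by $Q^+$ form the semigroup
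$\mathscr{S}(\mathcal{T})$ and those given by $Q^*$ form the monoid
$\mathscr{M}(\mathcal{T})$. We call $\mathcal{T}$ \emph{relation-free} if
distinct elements of $Q^*$ act differently. An equation between state sequences
always means that they are the same sequence.

\paragraph*{The Lamplighter Automaton.}
Identify $\{0,1\}$ with the field $\mathbb{F}_2$. Let $\mathcal{P}$ be the
invertible automaton with the states $P = \{p_0, p_1\}$ and the transitions
\[
  \trans{p_s}{b}{(b+s)}{p_b} \qquad \text{for } s, b \in \{0,1\}.
\]

\begin{fact}[see \cite{gz,ss}]\label{fct:lamplighter}
  The automaton $\mathcal{P}$ is relation-free.
\end{fact}
\begin{proof}
  The state $p_s$ maps $c_0 c_1 c_2 \dots$ to
  $(c_0 + s)(c_1 + c_0)(c_2 + c_1) \dots$. On the power series
  $f = \sum_k c_k t^k \in \mathbb{F}_2[[t]]$, this is the map
  $f \mapsto (1+t) f + s$. Hence, $p_{s_0} \dots p_{s_{n-1}}$ acts as
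  \[
    f \mapsto (1+t)^n f + \sum_{k < n} s_k (1+t)^k.
  \]
  The values at $f = 0$ and $f = 1$ determine $n$ and all $s_k$ because the
  powers of $1+t$ are linearly independent.
\end{proof}

\section{The Freeness Problem for Automaton Semigroups and Monoids}

Our reduction starts from Post's Correspondence Problem \textsc{PCP}
\problem{an alphabet $\Lambda$ with two letters}
  {a finite, non-empty set $I$ and homomorphisms
   $\varphi, \psi \colon I^+ \to \Lambda^+$}
  {is there a \emph{solution}, i.\,e.\ some $\bm{i} \in I^+$ with
   $\varphi(\bm{i}) = \psi(\bm{i})$?}
which is undecidable \cite{post}. We first build an automaton $\mathcal{T}$ from
an arbitrary finite set $G$ of pairs of non-empty words and determine its
semigroup. Only the choice of $G$, which comes last, depends on the \textsc{PCP}
instance.

\paragraph*{Definition of the Automaton $\mathcal{R}$.}
We add two states $q_0$ and $q_1$ to $\mathcal{P}$, with the transitions
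\[
  \trans{q_s}{b}{b}{p_s} \qquad \text{for } s, b \in \{0,1\}.
\]
The result is an invertible automaton $\mathcal{R}$ with the states
$R = \{p_0, p_1, q_0, q_1\}$ (see Figure~\ref{fig:R}). Its important feature is
that every transition ends in $P$.

\begin{figure}[ht]\centering
  \begin{tikzpicture}[auto, shorten >=1pt, >=latex, node distance=1.8cm]
    \node[state] (q0) {$q_0$};
    \node[state, right=of q0] (p0) {$p_0$};
    \node[state, right=of p0] (p1) {$p_1$};
    \node[state, right=of p1] (q1) {$q_1$};
    \path[->] (q0) edge node[align=center] {$0/0$\\$1/1$} (p0)
              (q1) edge node[swap, align=center] {$0/0$\\$1/1$} (p1)
              (p0) edge[loop above] node {$0/0$} (p0)
                   edge[bend left] node {$1/1$} (p1)
              (p1) edge[loop above] node {$1/0$} (p1)
                   edge[bend left] node {$0/1$} (p0);
  \end{tikzpicture}
  \caption{The automaton $\mathcal{R}$. The two middle states form
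    $\mathcal{P}$.}\label{fig:R}
\end{figure}

\paragraph*{Definition of the Automaton $\mathcal{T}$.}
Let $G$ be a finite, non-empty set of pairs $g = (g^{(0)}, g^{(1)})$ with both
components in $\{q_0, q_1\}^+$. Let $S$ be the semigroup of pairs generated by
$G$ and let $L$ be the maximal length of a component of a pair in $G$. The
automaton $\mathcal{T}$ has the alphabet $\{0,1\}$, the states
$G \uplus \bigcup_{\ell = 1}^{L} R^\ell$ and the transitions
\[
  \trans{g}{b}{b}{g^{(b)}} \quad \text{for } g \in G
  \qquad \text{and} \qquad
  \trans{\bm{r}}{b}{(\bm{r} \circ b)}{\bm{r} \cdot b}
  \quad \text{for } \bm{r} \in R^\ell,\ 1 \leq \ell \leq L,
\]
where $\bm{r} \circ b$ and $\bm{r} \cdot b$ are taken in $\mathcal{R}$. It is
invertible and can be computed from $G$. By \eqref{eq:sequence}, the state
$\bm{r}$ of $\mathcal{T}$ acts like the state sequence $\bm{r}$ of $\mathcal{R}$.
Therefore, the states in $R \cup G$ already generate $\mathscr{S}(\mathcal{T})$.

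\paragraph*{Products of States and Pairs.}
The next lemma will be used twice, for $\mathcal{P}$ and for $\mathcal{R}$. So
let $\mathcal{A}$ be any invertible, relation-free automaton over $\{0,1\}$ and
let $A$ be its state set. The monoid $A^* \times A^*$ acts on $\{0,1\}^*$ by
$g \circ \varepsilon = \varepsilon$ and $g \circ bw = b \, (g^{(b)} \circ w)$.
An \emph{expression} over $\mathcal{A}$ is a formal product
\[
  e = g_n \, r_n \, \dots \, g_1 \, r_1 \, g_0
\]
of states $r_k \in A$ and pairs $g_k \in A^* \times A^*$, where $n \geq 0$. It
acts by composition. For a letter $b$, let $b_0 = b$ and
$b_k = r_k \circ b_{k-1}$ as before. Since $\mathcal{A}$ is invertible, each
$b_k$ takes both values as $b$ does. Pairs do not change the first letter of a
word, so we have
\begin{equation}\label{eq:expression}
  \begin{gathered}
    e \circ bw = b_n \, ((e \cdot b) \circ w) \qquad \text{for}\\
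    e \cdot b = g_n^{(b_n)} \, \underline{(r_n \cdot b_{n-1})} \, \dots \,
      g_1^{(b_1)} \, \underline{(r_1 \cdot b_0)} \, g_0^{(b_0)} \in A^*.
  \end{gathered}
\end{equation}
We call the $n$ underlined positions of $e \cdot b$ \emph{marked}.

\begin{lemma}\label{lem:decode}
  Let $e$ and $e'$ be expressions over $\mathcal{A}$ with the same action. Then
  we have $e \cdot b = e' \cdot b$ for both $b \in \{0,1\}$. If, for both $b$,
  the marked positions also coincide, then $e = e'$.
\end{lemma}
\begin{proof}
  By \eqref{eq:expression}, the state sequences $e \cdot b$ and $e' \cdot b$ have
  the same action. They are equal because $\mathcal{A}$ is relation-free.

  Now suppose that the marked positions coincide. Let $\bm{r} = r_n \dots r_1$
  and use primes for the corresponding parts of $e'$. The marked positions spell
  out $\bm{r} \cdot b$ and $\bm{r}' \cdot b$, so these are equal. We also have
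  $\bm{r} \circ b = e \circ b = e' \circ b = \bm{r}' \circ b$. By
  \eqref{eq:sequence}, $\bm{r}$ and $\bm{r}'$ have the same action, which implies
  $\bm{r} = \bm{r}'$. In particular, the letters $b_k$ are the same for $e$ and
  $e'$. Cutting $e \cdot b = e' \cdot b$ at the marked positions shows that $g_k$
  and $g'_k$ agree in component $b_k$. Since $b_k$ takes both values, we obtain
  $g_k = g'_k$ for all $k$.
\end{proof}

Thus, to show that the expressions of some family act differently, it suffices to
recognize the marked positions from the two state sequences $e \cdot 0$ and
$e \cdot 1$.

\begin{lemma}\label{lem:R}
  The automaton $\mathcal{R}$ is relation-free.
\end{lemma}
\begin{proof}
  We apply Lemma~\ref{lem:decode} to $\mathcal{P}$, using
  Fact~\ref{fct:lamplighter}. The state $q_s$ acts like the pair $(p_s, p_s)$. In
  a state sequence over $R$, replace each (possibly empty) block
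  $q_{s_1} \dots q_{s_m}$ before, between or after the states from $P$ by the
  pair $(p_{s_1} \dots p_{s_m},\, p_{s_1} \dots p_{s_m})$. This replacement is
  injective and yields an expression $e$ over $\mathcal{P}$ with the same action.

  As every pair in $e$ has two equal components, $e \cdot 0$ and $e \cdot 1$ have
  the same marked positions and agree everywhere else. The marked position
  belonging to $r_k$ carries $r_k \cdot b_{k-1} = p_{b_{k-1}}$, which changes
  with $b$. So the marked positions are exactly those where $e \cdot 0$ and
  $e \cdot 1$ differ.
\end{proof}

\begin{proposition}\label{prop:freeProduct}
  The semigroup $\mathscr{S}(\mathcal{T})$ is isomorphic to $R^+ \star S$ and
  does not contain the identity map.
\end{proposition}
\begin{proof}
  We apply Lemma~\ref{lem:decode} to $\mathcal{R}$, using Lemma~\ref{lem:R}.
  Consider the expressions $e$ over $\mathcal{R}$ whose pairs lie in
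  $S \cup \{(\varepsilon, \varepsilon)\}$. These pairs only contain $q_0$ and
  $q_1$, whereas every transition of $\mathcal{R}$ ends in $P$. So the marked
  positions of $e \cdot b$ are exactly those carrying a state from $P$, and
  distinct expressions of this kind act differently.

  One of them is the expression $(\varepsilon, \varepsilon)$, which acts as the
  identity. The others correspond bijectively to the elements of $R^+ \star S$
  (omit all factors $(\varepsilon, \varepsilon)$). Hence, mapping an element of
  $R^+ \star S$ to its action is an injective homomorphism whose image misses the
  identity. This image is generated by the actions of $R \cup G$, so it is
  $\mathscr{S}(\mathcal{T})$.
\end{proof}

\paragraph*{Definition of the Set $G$.}
Fix a \textsc{PCP} instance $I, \varphi, \psi$. Let
$\bar{I} = \{ \bar{\imath} \mid i \in I \}$ be a copy of $I$ and let
$\Gamma = \Lambda \uplus I \uplus \bar{I} \uplus \{ \#, \$ \}$. We assign
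distinct words of one common length over $\{q_0, q_1\}$ to the letters of
$\Gamma$. This embeds $\Gamma^+$ into $\{q_0, q_1\}^+$, so we may describe $G$
and $S$ over $\Gamma$. Let $G$ consist of the pairs
\begin{align*}
  x &= (\#\$,\ \#), &
  \alpha_i &= (i\$,\ \varphi(i)), &
  \bar{\alpha}_i &= (\bar{\imath},\ \varphi(i)\#),\\
  y &= (\#,\ \#), &
  \beta_i &= (\$i,\ \psi(i)), &
  \bar{\beta}_i &= (\$\bar{\imath},\ \psi(i)\#)
\end{align*}
for $i \in I$. For every $\bm{i} = i_1 \dots i_m \in I^+$, we then have
\begin{equation}\label{eq:products}
  \begin{aligned}
    x \, \alpha_{i_1} \dots \alpha_{i_{m-1}} \, \bar{\alpha}_{i_m}
      &= (\# \, \$ i_1 \dots \$ i_{m-1} \, \$ \bar{\imath}_m,\
          \# \varphi(\bm{i}) \#),\\
    y \, \beta_{i_1} \dots \beta_{i_{m-1}} \, \bar{\beta}_{i_m}
      &= (\# \, \$ i_1 \dots \$ i_{m-1} \, \$ \bar{\imath}_m,\
          \# \psi(\bm{i}) \#).
  \end{aligned}
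\end{equation}

\paragraph*{Correctness.}
One direction can be read off from these two products.

\begin{lemma}\label{lem:solution}
  If the \textsc{PCP} instance has a solution, then $R^+ \star S$ is not free.
\end{lemma}
\begin{proof}
  For a solution $\bm{i}$, the two products in \eqref{eq:products} are equal. The
  distinct pairs $x$ and $y$ are indecomposable in $S$ since their second
  component is a single letter of $\Gamma$. They remain so in $R^+ \star S$,
  where a product lies in $S$ only if both factors do. Now apply
  Fact~\ref{fct:notFree}.
\end{proof}

\paragraph*{Converse Direction.}
The first components force every shortest relation of $S$ to begin as in
\eqref{eq:products}.

\begin{lemma}\label{lem:relation}
  If $R^+ \star S$ is not free, then the \textsc{PCP} instance has a solution.
\end{lemma}
\begin{proof}
  In this case, $S$ is not free, so two distinct sequences of pairs from $G$ have
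  the same product. Cancel their longest common prefix. As all components are
  non-empty, neither sequence becomes empty, and they now begin with distinct
  pairs. The first component of one of these two pairs is a prefix of that of the
  other. In $G$, this only happens for $y$ and $x$.

  Suppose that the sequences begin with $x \alpha_{i_1} \dots \alpha_{i_k}$ and
  $y \beta_{i_1} \dots \beta_{i_k}$, respectively, which we have just seen for
  $k = 0$. In the first component, the former product is ahead by one letter
  $\$$. So the second sequence must continue with some $\beta_i$ or
  $\bar{\beta}_i$. This puts it ahead by the letter $i$ or $\bar{\imath}$, and
  the first sequence must continue with $\alpha_i$ or $\bar{\alpha}_i$,
  respectively. In the unbarred case, we repeat the argument with $k + 1$.

  Since the sequences are finite, the barred case eventually occurs. Thus, they
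  begin with the two left-hand sides of \eqref{eq:products} for some
  $\bm{i} \in I^+$, and both $\# \varphi(\bm{i}) \#$ and $\# \psi(\bm{i}) \#$ are
  prefixes of the second component of their common product. As
  $\# \notin \Lambda$, this implies $\varphi(\bm{i}) = \psi(\bm{i})$.
\end{proof}

\paragraph*{Main Theorem.}
It only remains to collect the results. The case $|\Sigma| = 25$ of the following
theorem contains \cite[Theorem~3.16]{drw}.

\begin{theorem}\label{thm:main}
  The problem
  \problem{any alphabet $\Sigma$ with $|\Sigma| \geq 2$}
    {an invertible automaton $\mathcal{T}$ over $\Sigma$}
    {is $\mathscr{S}(\mathcal{T})$ a free semigroup?}
  and the problem
  \problem{any alphabet $\Sigma$ with $|\Sigma| \geq 2$}
    {an invertible automaton $\mathcal{T}$ over $\Sigma$}
    {is $\mathscr{M}(\mathcal{T})$ a free monoid?}
  are undecidable.
\end{theorem}
\begin{proof}
  Given a \textsc{PCP} instance, compute $G$ and then $\mathcal{T}$. By
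  Proposition~\ref{prop:freeProduct} and Lemmas~\ref{lem:solution}
  and~\ref{lem:relation}, the semigroup $\mathscr{S}(\mathcal{T})$ is free if and
  only if the instance has no solution. The proposition also shows that
  $\mathscr{S}(\mathcal{T})$ is $\mathscr{M}(\mathcal{T})$ without its neutral
  element. So $\mathscr{M}(\mathcal{T})$ is a free monoid if and only if
  $\mathscr{S}(\mathcal{T})$ is a free semigroup. This settles both problems for
  $\Sigma = \{0,1\}$.

  For a larger alphabet $\Sigma \supseteq \{0,1\}$, add the transition
  $\trans{q}{c}{c}{q}$ for every state $q$ and every new letter $c$. The
  automaton stays invertible. A state sequence now leaves the new letters in
  place and acts as before on the word formed by the other letters. Hence,
  $\mathscr{S}(\mathcal{T})$ and $\mathscr{M}(\mathcal{T})$ are unchanged up to
  isomorphism.
\end{proof}

\begin{remark*}
  Besides its main theorem, \cite{drw} contains further undecidability results,
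  for example on left cancellativity and on free presentations of monoids. We do
  not reprove those. Indeed, all our semigroups are cancellative since they
  consist of bijections.
\end{remark*}

\section{Open Problems}

The states of $\mathcal{T}$ in $R^\ell$ with $\ell \geq 2$ are products of other
states. Our construction therefore says nothing on whether the state set itself
is a basis, and it leaves the following question untouched.

\begin{openproblem}[{\cite[Open Problem~5.3]{drw}}]
  Can one decide whether a given automaton with state set $Q$ generates a
  semigroup isomorphic to $Q^+$?
\end{openproblem}

Although $\mathcal{T}$ is invertible, Theorem~\ref{thm:main} does not address the
group case of \cite[7.2~b)]{gns} either. Our arguments compare positive words
position by position and do not account for cancellation.

\end{document}
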